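# Schur functions at general points and Gibbs measures on contracting square-hexagon lattices with arbitrary weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every sequence of positive numbers $x_1,x_2,\ldots$ we determine all limits of Schur polynomials normalized at $(x_1,\ldots,x_N)$. Equivalently, we determine all extreme Gibbs measures of the dimer model on the infinite contracting hexagonal lattice with these weights. The answer depends on the series $\sum_i\min(x_i,1/x_i)$. If it diverges, the limits are products of Edrei–Voiculescu functions. If it converges, they are indexed by monotone sequences of integers. For periodic weights we also give necessary and sufficient conditions on the boundary rows for convergence, and we extend the classification to square-hexagon lattices.

## 1. Introduction

Schur polynomials are the irreducible characters of the unitary groups, and they are also partition functions of planar lattice models. Their behavior as the number of variables grows therefore matters both in representation theory and in statistical mechanics.

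A *perfect matching*, or *dimer configuration*, of a graph is a set of edges covering each vertex once. In the dimer model its probability is proportional to the product of its edge weights. Boutillier and Li [BL] showed that on a contracting square-hexagon lattice with row-dependent weights, the partition function is an explicit multiple of $s_\lambda(x_1,\ldots,x_N)$. Here $\lambda$ records the boundary condition. The law of the first $k$ rows, counted from the apex, is encoded by

$$
\frac{s_\lambda(u_1,\ldots,u_k,x_{k+1},\ldots,x_N)}{s_\lambda(x_1,\ldots,x_N)}. \tag{1.1}
$$

At the point $(1,\ldots,1)$ this ratio is well understood [GP, BG]. At other points its exponential growth has been computed for staircase and almost staircase partitions [BL, Li20]. Li [Li18] computed it for piecewise constant partitions when the weights are exponentially separated, by isolating a leading term in an expansion of $s_\lambda$. These formulas have led to limit shapes, Gaussian free fields and GUE minor processes [BL, Li18, Li18b, Li24].

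The aim of this paper is to find all possible limits of the ratio (1.1) itself, with no assumption on the weights. This amounts to classifying the Gibbs measures in infinite volume. Gibbs measures with general weights occur, for example, in the study of Schur dynamics and of TASEP [Bo, PS]. To our knowledge they have been classified in only two situations.

- For **constant weights**, the extreme measures are the characters of $U(\infty)$. They depend on infinitely many continuous parameters [Ed, Vo, VK]; see [OO, BO, Pe] for later proofs.
- For **geometric weights** $x_i=q^{1-i}$, Gorin [Go] found that they are indexed by monotone sequences of integers. Cuenca and Gorin [CG] treated two-sided geometric progressions.

We prove that every sequence of positive weights behaves in one of these two ways. The first occurs exactly when

$$
\Sigma(x):=\sum_{i\ge1}\min(x_i,x_i^{-1})
$$

is infinite. Thus periodic, quasi-periodic and i.i.d. weights belong to the first class, and for $x_i=i^{-p}$ with $p>0$ the transition is at $p=1$.

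The proofs for geometric weights use explicit formulas that are not available at general points. We use instead an identity for the covariance of two rows. It follows from the three-term Plücker relation, and its sign is fixed by the FKG inequality [FKG]. If $\Sigma(x)=\infty$, the identity forces all these covariances to vanish in the limit, and Edrei's theorem on totally positive sequences then applies. If $\Sigma(x)<\infty$, it shows that the leading term of [Li18] approximates (1.1) with an error that is uniform in $\lambda$.

The series $\Sigma(x)$ is known to decide de Finetti's theorem for weighted exchangeable *binary* sequences [La, BCRT]. That is essentially the case of our problem in which $\lambda$ has a single column. For general integer-valued sequences exchangeability does not suffice, since restricting to even values already changes the threshold.

The paper is organized as follows. Section 2 contains the definitions and the main results. Section 3 proves the covariance identity and other facts about a finite number of variables. Sections 4 and 5 treat the cases $\Sigma(x)=\infty$ and $\Sigma(x)<\infty$. Section 6 deals with weights that have a limiting distribution, and Section 7 with lattices that have square rows. Section 8 gives examples.

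## 2. Main Results

### 2.1. Signatures and Schur functions

A *signature* of length $N$ is a tuple of integers $\lambda_1\ge\cdots\ge\lambda_N$. The set of these is $\mathbb{GT}_N$. We write $|\lambda|=\sum_j\lambda_j$, $\ell_j=\lambda_j+N-j$, and

$$
s_\lambda(u_1,\ldots,u_N)=\frac{\det[u_i^{\ell_j}]}{\Delta(u)},\qquad \Delta(u)=\prod_{i<j}(u_i-u_j).
$$

For $\mu\in\mathbb{GT}_{N-1}$, the relation $\mu\prec\lambda$ means $\lambda_j\ge\mu_j\ge\lambda_{j+1}$ for all $j$. A *pattern* with boundary row $\lambda$ is a chain $\lambda^{(1)}\prec\cdots\prec\lambda^{(N)}=\lambda$. Its *increments* are $\xi_k=|\lambda^{(k)}|-|\lambda^{(k-1)}|$, with $|\lambda^{(0)}|=0$.

Fix positive numbers $x_1,x_2,\ldots$. Let $\mathbb P_\lambda$ give a pattern the probability $\prod_kx_k^{\xi_k}/s_\lambda(x_1,\ldots,x_N)$. By the branching rule, the ratio (1.1) equals

$$
S_{\lambda,k}(u_1,\ldots,u_k):=\mathbb E_\lambda\prod_{a=1}^k\Big(\frac{u_a}{x_a}\Big)^{\xi_a}
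=\mathbb E_\lambda\frac{s_{\lambda^{(k)}}(u_1,\ldots,u_k)}{s_{\lambda^{(k)}}(x_1,\ldots,x_k)}. \tag{2.1}
$$

The last expression defines the *Schur generating function* of any law on $\mathbb{GT}_k$, at least on the torus $|u_a|=x_a$. Put

$$
\Phi_a(u)=\mathbb E_\lambda(u/x_a)^{\xi_a},\qquad \delta_{ab}=1-\Phi_a(x_b)\Phi_b(x_a).
$$

**Theorem 2.1.** *Let $\lambda\in\mathbb{GT}_N$ and $a\neq b$.*

1. *We have $\operatorname{Cov}(\xi_a,\xi_b)\le0$ and $0\le\delta_{ab}<1$. If $x_a\ne x_b$, then*
$$
\operatorname{Cov}(\xi_a,\xi_b)=-\frac{x_ax_b}{(x_a-x_b)^2}\,\delta_{ab}.
$$
2. *If $x_a\ge x_b$, then $\Phi_a/\Phi_b$ is nondecreasing on $(0,\infty)$.*
3. *If $x_c$ lies between $x_a$ and $x_b$, then $\delta_{ac}\le\delta_{ab}$.*

Theorem 2.1 is proved in Section 3.

### 2.2. Contracting lattices and Gibbs measures

We number the rows of a contracting square-hexagon lattice from its apex, which reverses the order used in [BL, Li18]. By [BL], its perfect matchings correspond to chains

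$$
\lambda=\lambda^{(N)}\prec'\kappa^{(N)}\succ\lambda^{(N-1)}\prec'\cdots\succ\lambda^{(1)}\prec'\kappa^{(1)}.
$$

Here $\mu\prec'\kappa$ means that the two signatures have equal length and $\kappa_j-\mu_j\in\{0,1\}$ for all $j$. The weight of a chain is

$$
\prod_k y_k^{|\kappa^{(k)}|-|\lambda^{(k)}|}\,x_k^{|\kappa^{(k)}|-|\lambda^{(k-1)}|},
$$

where $y_k>0$ for a square row and $y_k=0$ for a hexagonal row. Allowing negative parts amounts to translating the lattice. On the hexagonal lattice the dimer measure is $\mathbb P_\lambda$, and we consider this case until Section 2.5.

**Definition 2.2.** A probability measure on infinite chains $\lambda^{(1)}\prec\lambda^{(2)}\prec\cdots$ is a *Gibbs measure* if, for every $N$, the conditional law of the first $N$ rows given $(\lambda^{(k)})_{k\ge N}$ is $\mathbb P_{\lambda^{(N)}}$.

A sequence $\lambda(N)\in\mathbb{GT}_N$ is *regular* if, for every $k$, the law of $\lambda^{(k)}$ under $\mathbb P_{\lambda(N)}$ converges to a probability measure. The index $N$ may run over any infinite set of integers.

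The limit of a regular sequence is a Gibbs measure. Regularity is equivalent to the convergence of (1.1) near $(x_1,\ldots,x_k)$ for every $k$; see Lemma 3.4. We use two standard facts about Markov chains with prescribed backward transitions ([OO, §6], [Ol, §§9–10]).

- **(G1)** Every Gibbs measure is a mixture of extreme Gibbs measures.
- **(G2)** Under an extreme Gibbs measure, almost every chain is a regular sequence converging to that measure.

### 2.3. The classification

Let $\mathcal E(x)$ be the set of functions

$$
\Phi(u)=u^m e^{\gamma^+u+\gamma^-/u}\prod_{j\ge1}\frac{(1+\beta_j^+u)(1+\beta_j^-/u)}{(1-\alpha_j^+u)(1-\alpha_j^-/u)}, \tag{2.2}
$$

taken up to a positive constant factor. Here $m\in\mathbb Z$, the other parameters are nonnegative and summable, and $\alpha_j^+<1/x_i$ and $\alpha_j^-<x_i$ for all $i,j$.

Let $\Phi=\sum_nc_nu^n$ be the Laurent expansion in the annulus containing all the $x_i$. The formula

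$$
\mathbb P_\Phi(\lambda^{(k)}=\mu)=\det[c_{\mu_i-i+j}]_{i,j=1}^k\,\frac{s_\mu(x_1,\ldots,x_k)}{\Phi(x_1)\cdots\Phi(x_k)} \tag{2.3}
$$

defines a Gibbs measure, which is a two-sided Schur process [Bo]. Its Schur generating functions are $\prod_{a\le k}\Phi(u_a)/\Phi(x_a)$.

**Theorem 2.3.** *Suppose that $\Sigma(x)=\infty$.*

1. *The map $\Phi\mapsto\mathbb P_\Phi$ is a bijection from $\mathcal E(x)$ onto the set of extreme Gibbs measures.*
2. *Every regular sequence converges to some $\mathbb P_\Phi$. In that case, for each $k$,*
$$
\frac{s_{\lambda(N)}(u_1,\ldots,u_k,x_{k+1},\ldots,x_N)}{s_{\lambda(N)}(x_1,\ldots,x_N)}\longrightarrow\prod_{a=1}^k\frac{\Phi(u_a)}{\Phi(x_a)}
$$
*uniformly in a complex neighborhood of $(x_1,\ldots,x_k)$.*
3. *A sequence is regular if and only if the one-variable functions $S_{\lambda(N),1}$ converge uniformly on each circle $|u|=x_i$.*

Theorem 2.3 is proved in Section 4.

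Now suppose that $\Sigma(x)<\infty$. Let $N^+$ be the number of $i\le N$ with $x_i>1$, and let $N^-=N-N^+$. We index the parts of $\lambda\in\mathbb{GT}_N$ by

$$
\lambda[j]=\lambda_{N^++j},\qquad -N^+<j\le N^-.
$$

Let $J\subset\mathbb Z$ be the union of these index ranges. It is a half-line or all of $\mathbb Z$. The weights accumulate only at $0$ and $\infty$, so they can be listed as

$$
\cdots\ge w_{-1}\ge w_0>1\ge w_1\ge w_2\ge\cdots,\qquad j\in J.
$$

A *window* is a finite subset of $J$ of the form $I=\{j:-r<j\le r'\}$ with $r,r'\ge0$. Let $\nu=(\nu_j)_{j\in J}$ be a nonincreasing sequence of integers. For a window $I$ such that $w_I=(w_j)_{j\in I}$ includes $x_1,\ldots,x_k$, set

$$
S^I_{\nu,k}(u_1,\ldots,u_k)=\frac{s_{\nu_I}\big(u_1,\ldots,u_k,\;w_I\setminus\{x_1,\ldots,x_k\}\big)}{s_{\nu_I}(w_I)}.
$$

**Theorem 2.4.** *Suppose that $\Sigma(x)<\infty$.*

1. *For every nonincreasing $\nu\in\mathbb Z^J$, the functions $S^I_{\nu,k}$ converge locally uniformly on $(\mathbb C^*)^k$ as $I\uparrow J$. The limits are the Schur generating functions of a Gibbs measure $\mathbb P_\nu$. Under this measure, almost surely $\lambda^{(N)}[j]\to\nu_j$ for each $j$.*
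2. *The map $\nu\mapsto\mathbb P_\nu$ is a bijection onto the set of extreme Gibbs measures.*
3. *A sequence is regular if and only if $\lambda(N)[j]$ is eventually constant for every $j\in J$. If these constants are $\nu_j$, the limit is $\mathbb P_\nu$.*

Theorem 2.4 is proved in Section 5. It contains the classifications for geometric weights in [Go, CG]. In both theorems, every limit of finite-volume measures is extreme.

### 2.4. Weights with a limiting distribution

Let $\lambda^+$ and $\lambda^-$ be the partitions formed by the positive parts of $\lambda$ and by the absolute values of its negative parts. A prime denotes the conjugate partition. We call $\lambda(N)$ a *Vershik–Kerov sequence* if the following limits exist and are finite:

$$
R_j^\pm=\lim\frac{\lambda_j^\pm(N)}N,\qquad K_j^\pm=\lim\frac{(\lambda^\pm(N))'_j}N,\qquad V^\pm=\lim\frac{|\lambda^\pm(N)|}N.
$$

Suppose that $\frac1N\sum_{i\le N}\delta_{x_i}$ converges to a measure $\mathbf m$. Consider the equations

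$$
\int\frac{\alpha_j^\pm x^{\pm1}}{1-\alpha_j^\pm x^{\pm1}}\,\mathbf m(dx)=R_j^\pm,\qquad
\int\frac{\beta_j^\pm x^{\pm1}}{1+\beta_j^\pm x^{\pm1}}\,\mathbf m(dx)=K_j^\pm, \tag{2.4}
$$

$$
\gamma^\pm\int x^{\pm1}\,\mathbf m(dx)=V^\pm-\sum_j(R_j^\pm+K_j^\pm). \tag{2.5}
$$

Their solution defines a function (2.2) with $m=0$. If $K_j^\pm=1$, then $\beta_j^\pm=\infty$ and the corresponding factor is read as $u^{\pm1}$.

**Theorem 2.5.**

1. *Suppose that the weights take finitely many values, each with a positive limiting frequency; for example, they are periodic. Then a sequence is regular if and only if it is a Vershik–Kerov sequence. Its limit is $\mathbb P_\Phi$, where $\Phi\in\mathcal E(x)$ is given by (2.4) and (2.5).*
2. *Suppose that the weights lie in $[p,q]\subset(0,\infty)$ and have a limiting distribution whose support contains $p$ and $q$. Consider a Vershik–Kerov sequence for which (2.4) has a solution with $\alpha_1^+<1/q$ and $\alpha_1^-<p$. Then the sequence is regular, with limit given by the same formulas.*

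Theorem 2.5 is proved in Section 6. The case $x_i\equiv1$ of part (1) is the theorem of Vershik and Kerov [VK], [OO, Theorem 1.1], which we use as an input. For other weights with $\Sigma(x)=\infty$, our only criterion for regularity is Theorem 2.3(3).

### 2.5. Square rows

Gibbs measures and regular sequences on the square-hexagon lattice are defined as in Definition 2.2. Let $\Sigma(y)=\sum_k\min(y_k,1/y_k)$, where hexagonal rows contribute zero.

**Theorem 2.6.**

1. *If $\Sigma(y)=\infty$, there is no Gibbs measure.*
2. *If $\Sigma(y)<\infty$, let $t_k=\#\{j\le k:y_j>1\}$ and*
$$
Y_k(u)=u^{-t_k}\prod_{j>k,\;y_j\le1}(1+y_ju)\prod_{j>k,\;y_j>1}\Big(1+\frac1{y_ju}\Big).
$$
*Multiply the $k$th Schur generating function by $\prod_{a\le k}Y_k(u_a)/Y_k(x_a)$ for every $k$. This gives an affine bijection from the Gibbs measures of the hexagonal lattice onto those of the square-hexagon lattice.*

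Theorem 2.6 is proved in Section 7.

## 3. Schur polynomials at a general point: combinatorial results

In this section we prove Theorem 2.1 and collect the tools needed later. Write $D_a=x_a\partial/\partial x_a$. Then

$$
\mathbb E_\lambda\xi_a=D_a\log s_\lambda,\qquad \operatorname{Cov}(\xi_a,\xi_b)=D_aD_b\log s_\lambda.
$$

Since $s_\lambda$ is symmetric, permuting the weights permutes the increments in law. We denote the $r$th unit vector by $\mathbf e_r$.

**Lemma 3.1.**

1. *For $a\ne b$ we have $\operatorname{Cov}(\xi_a,\xi_b)\le0$.*
2. *If $\lambda+\mathbf e_r$ is a signature, then $s_{\lambda+\mathbf e_r}/s_\lambda$ is nondecreasing in each variable.*

*Proof.* The patterns with boundary row $\lambda$ form a finite distributive lattice under entrywise minimum and maximum. The weight is the exponential of a linear function of the entries, so the FKG inequality holds. By symmetry take $a=1$ and $b=N$. The function $\xi_1=\lambda^{(1)}$ is increasing and $\xi_N=|\lambda|-|\lambda^{(N-1)}|$ is decreasing. This proves (1).

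The patterns with boundary row in $\{\lambda,\lambda+\mathbf e_r\}$ also form such a lattice. Apply the FKG inequality to $\xi_1$ and to the indicator of the larger boundary row. This gives $\mathbb E_{\lambda+\mathbf e_r}\xi_1\ge\mathbb E_\lambda\xi_1$, which is (2). ∎

**Proof of Theorem 2.1.** Let $F(u,v)$ be $s_\lambda(x)$ with $x_a,x_b$ replaced by $u,v$. Put $G(u,v)=(u-v)F(u,v)$. Up to a factor of the form $f(u)f(v)$, the function $G$ is a determinant in which only two rows vary. The three-term Plücker relation therefore gives

$$
G(u,v)G(u',v')-G(u,v')G(u',v)=G(u,u')G(v,v').
$$

If some of the other weights coincide, this holds by continuity. Differentiating in $u'$ and $v'$ at $(u',v')=(u,v)$ gives $GG_{uv}-G_uG_v=F(u,u)F(v,v)$. Hence

$$
\partial_u\partial_v\log F=-\frac1{(u-v)^2}\Big(1-\frac{F(u,u)F(v,v)}{F(u,v)^2}\Big). \tag{3.1}
$$

At $(u,v)=(x_a,x_b)$ the bracket equals $\delta_{ab}$. Together with Lemma 3.1(1), this proves (1).

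We have $\Phi_a(u)/\Phi_b(u)=F(u,x_b)/F(u,x_a)$. So (2) follows from $\partial_u\partial_v\log F\le0$.

For (3), write $\rho_{ab}=\Phi_a/\Phi_b$, so that $1-\delta_{ab}=\rho_{ab}(x_b)/\rho_{ab}(x_a)$. Suppose that $x_b\le x_c\le x_a$. Then $\rho_{ab}=\rho_{ac}\rho_{cb}$, and both factors are nondecreasing. Therefore

$$
\frac{\rho_{ab}(x_b)}{\rho_{ab}(x_a)}\le\frac{\rho_{ac}(x_b)}{\rho_{ac}(x_a)}\le\frac{\rho_{ac}(x_c)}{\rho_{ac}(x_a)}.
$$

If $x_a\le x_c\le x_b$, both factors are nonincreasing and the same inequalities hold. ∎

We record two consequences. By (3.1), at all positive arguments,

$$
-\frac1{(u-v)^2}\le\partial_u\partial_v\log s_\lambda(u,v,\ldots)\le0. \tag{3.2}
$$

Moreover $\sum_b\xi_b=|\lambda|$ is deterministic, so $\operatorname{Var}\xi_a=-\sum_{b\ne a}\operatorname{Cov}(\xi_a,\xi_b)$. Every term of this sum has the same sign, and hence

$$
\sum_{b:\,x_b\ne x_a}\frac{x_ax_b}{(x_a-x_b)^2}\,\delta_{ab}\le\operatorname{Var}\xi_a. \tag{3.3}
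$$

**Lemma 3.2.** *Under $\mathbb P_\lambda$, the law of each $\xi_a$ is log-concave and is supported on an interval of integers.*

*Proof.* Take $a=1$ and write $s_\lambda(u,x_2,\ldots,x_N)=\sum_np_nu^n$. Expanding the determinant along its first row gives

$$
\psi(u):=\prod_{b=2}^N(u-x_b)\sum_np_nu^n=\sum_{j=1}^N(-1)^{j-1}d_ju^{\ell_j},\qquad d_j>0,
$$

because each $d_j$ is a Schur polynomial in $x_2,\ldots,x_N$.

Let $z>0$. In $(u-z)\psi$, the coefficient of $u^{\ell_j+1}$ has sign $(-1)^{j-1}$ and that of $u^{\ell_j}$ has sign $(-1)^j$. All other coefficients vanish, so there are exactly $N$ sign changes.

Multiplication by $u-x_b$ adds at least one sign change; this is the lemma behind Descartes' rule of signs. Hence the sequence $p_{n-1}-zp_n$ changes sign at most once, for every $z>0$. It follows that $p$ has no internal zeros and that $p_{n-1}/p_n$ is nondecreasing. ∎

**Lemma 3.3.** *Let $p^{(N)}$ be log-concave laws on $\mathbb Z$, supported on intervals, that converge to a probability law $p$. Then $\sum_np_nz^n$ converges absolutely exactly on an open annulus containing the unit circle. The generating functions of $p^{(N)}$ converge to it locally uniformly on this annulus.*

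*Proof.* The ratios $p_{n+1}/p_n$ decrease to some $r<1$, where $r=0$ if the support is bounded above. The right tail of the series converges absolutely exactly when $|z|r<1$.

For such $z$, choose $n_0$ in the support and $\theta<1$ with $|z|p_{n_0+1}/p_{n_0}<\theta$. The same inequality holds for $p^{(N)}$ when $N$ is large, and by log-concavity it then holds for all $n\ge n_0$. This gives a geometric bound on the right tails that is uniform in $N$. The left tails are treated in the same way. ∎

We shall use the following remark twice. Suppose that $H_N$ and $H_N/\Delta$ are holomorphic near $(x_1,\ldots,x_k)$ and that $H_N$ converges uniformly there. Then $H_N/\Delta$ converges at that point. This follows from Cauchy's formula on a small torus with distinct radii, on which $\Delta$ does not vanish.

**Lemma 3.4.**

1. *Consider finitely supported laws on $\mathbb{GT}_k$. If their Schur generating functions converge uniformly in a complex neighborhood of $(x_1,\ldots,x_k)$, then the laws converge to a probability measure.*
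2. *The following are equivalent:*
   - *(a) $\lambda(N)$ is regular;*
   - *(b) for every $k$, the law of $(\xi_1,\ldots,\xi_k)$ converges to a probability measure;*
   - *(c) for every $k$, $S_{\lambda(N),k}$ converges uniformly in a complex neighborhood of $(x_1,\ldots,x_k)$.*

*In particular, if each $\xi_a$ is tight, then some subsequence is regular.*

*Proof.* A Schur generating function $S$ is the generating function of a law on $\mathbb Z^k$, by (2.1). Convergence near $(x_1,\ldots,x_k)$ implies weak convergence of these laws, and hence convergence of each Laurent coefficient of $S$. The probability of $\mu\in\mathbb{GT}_k$ is

$$
s_\mu(x_1,\ldots,x_k)\cdot\Big[\prod_ju_j^{\mu_j+k-j}\Big]\,\Delta(u)S(u), \tag{3.4}
$$

where the bracket extracts a coefficient. So this probability converges too.

The expectation of $\sum_j(\mu_j+k-j)^2$ is the value of $\Delta^{-1}\sum_a(u_a\partial_{u_a})^2(\Delta S)$ at $(x_1,\ldots,x_k)$. By the remark above it stays bounded. Hence no mass escapes, which proves (1).

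Part (1) shows that (c) implies (a), and (a) clearly implies (b). Under (b), Lemmas 3.2 and 3.3 give uniform exponential moments for each $\xi_a$. Hölder's inequality then gives (c). ∎

Formula (3.4) also shows that a Gibbs measure is determined by its Schur generating functions.

The next lemma is the leading term of the expansion used in [Li18].

**Lemma 3.5.** *Let $X$ consist of $r$ positive numbers and $X'$ of $N-r$ positive numbers. As $\theta\downarrow0$,*

$$
s_\lambda(X,\theta X')\sim s_{(\lambda_1,\ldots,\lambda_r)}(X)\;s_{(\lambda_{r+1},\ldots,\lambda_N)}(\theta X').
$$

*Proof.* Take the Laplace expansion of the determinant along the rows of $X'$. The lowest power of $\theta$ arises only from the term in which these rows receive the $N-r$ smallest exponents. Dividing by the Vandermonde determinant identifies the lowest coefficient of the Laurent polynomial $s_\lambda(X,\theta X')$ in $\theta$. The resulting identity extends to repeated variables by continuity. ∎

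**Lemma 3.6.** *Let $z_1\ge\cdots\ge z_k>0$, and let $\mu$ and $\mu+\mathbf e_r$ belong to $\mathbb{GT}_k$. Then*

$$
\frac{s_\mu(z)}{s_{\mu+\mathbf e_r}(z)}\le\sum_{i=1}^r\frac1{z_i}.
$$

*Proof.* By Lemma 3.1(2), the left side does not decrease when $z_{r+1},\ldots,z_k$ are scaled down to zero. By Lemma 3.5 we may therefore assume that $k=r$. In that case Pieri's rule expands $s_{\mu+\mathbf e_r}\sum_iz_i^{-1}$ as a sum of Schur polynomials, one of which is $s_\mu$. ∎

## 4. Asymptotics of the Schur polynomial: the divergent case

In this section we assume that $\Sigma(x)=\infty$ and prove Theorem 2.3. The main step is to show that the increments become independent in the limit.

By compactness of $[0,\infty]$, there is a point $x_*\in[0,\infty]$ such that

$$
\sum_{b:\,x_b\in U}\min(x_b,x_b^{-1})=\infty\quad\text{for every neighborhood }U\text{ of }x_*. \tag{4.1}
$$

Let $\lambda(N)$ be regular with limit $\mathbb P$. The symbols $\Phi_a$, $\delta_{ab}$ and $\operatorname{Cov}$ now refer to $\mathbb P$, and a superscript $(N)$ refers to $\mathbb P_{\lambda(N)}$. By Lemma 3.4, all joint moments of the increments converge.

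**Lemma 4.1.** *Each $\Phi_a$ is holomorphic on an open annulus containing all the weights, and $\Phi_a^{(N)}\to\Phi_a$ locally uniformly there. Theorem 2.1 and (3.3) hold for $\mathbb P$, with the monotonicity in Theorem 2.1(2) restricted to the convex hull of the weights.*

*Proof.* By $\delta^{(N)}_{ab}\ge0$ and Jensen's inequality,

$$
\Phi_a^{(N)}(x_b)\le\frac1{\Phi_b^{(N)}(x_a)}\le\Big(\frac{x_b}{x_a}\Big)^{\mathbb E_{\lambda(N)}\xi_b}.
$$

The right side is bounded in $N$, so $\Phi_a(x_b)<\infty$ by Fatou's lemma. The first assertion now follows from Lemmas 3.2 and 3.3. The identities and inequalities of Theorem 2.1 then pass to the limit, and (3.3) does so by Fatou's lemma. ∎

**Lemma 4.2.** *If $x_a$, $x_c$ and $x_*$ are distinct, then $\operatorname{Cov}(\xi_a,\xi_c)=0$.*

*Proof.* Assume that $x_c<x_a$. We have

$$
\frac{x_ax_b}{(x_a-x_b)^2}\ge\min\Big(\frac{x_a}{x_b},\frac{x_b}{x_a}\Big).
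$$

Applying (3.3) to $a$ and to $c$ therefore gives

$$
\sum_{b:\,x_b\ne x_a,x_c}\min(x_b,x_b^{-1})\,(\delta_{ab}+\delta_{cb})<\infty.
$$

By (4.1), there is a sequence of indices $b$ along which $x_b\to x_*$, $\delta_{ab}\to0$ and $\delta_{cb}\to0$. We show that $\delta_{ac}=0$.

If $x_*<x_c$, then $\delta_{ac}\le\delta_{ab}\to0$ by Theorem 2.1(3). If $x_*>x_a$, then $\delta_{ac}\le\delta_{cb}\to0$ in the same way.

Suppose that $x_c<x_*<x_a$. Along our sequence, $\Phi_b(x_a)\le1/\Phi_a(x_b)$ and $\Phi_b(x_c)\le1/\Phi_c(x_b)$ are bounded. The Laurent coefficients of $\Phi_b$ are nonnegative, so these functions are uniformly bounded on the annulus $x_c<|u|<x_a$. By Montel's theorem a subsequence converges there to a holomorphic function $\Phi_*$, and $\Phi_*(x_*)=1$.

On $[x_b,x_a]$ the function $\Phi_a/\Phi_b$ is monotone, and the ratio of its values at the endpoints is $1-\delta_{ab}\to1$. Thus $\Phi_a$ is proportional to $\Phi_*$ on $(x_*,x_a)$. Likewise $\Phi_c$ is proportional to $\Phi_*$ on $(x_c,x_*)$. By analytic continuation $\Phi_a$ and $\Phi_c$ are proportional, which gives $\delta_{ac}=0$. ∎

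**Proposition 4.3.** *Under $\mathbb P$ the increments are independent, and $\Phi_a=\Phi_1/\Phi_1(x_a)$ for every $a$.*

*Proof.* Fix $k$ and let $S_k=\lim S_{\lambda(N),k}$. Let $u=(u_1,\ldots,u_k)$ be a real point close to $(x_1,\ldots,x_k)$, and replace the first $k$ weights by $u$. This tilts $\mathbb P_{\lambda(N)}$ by the density

$$
\frac1{S_{\lambda(N),k}(u)}\prod_{a\le k}(u_a/x_a)^{\xi_a},
$$

which is bounded in $L^2$ uniformly in $N$. By uniform integrability, $\lambda(N)$ is also regular for the new weights.

The new weights satisfy (4.1) with the same $x_*$. For them, the limiting covariance of $\xi_a$ and $\xi_c$ is $u_au_c\,\partial_a\partial_c\log S_k(u)$. By Lemma 4.2, all mixed second derivatives of $\log S_k$ vanish at a dense set of points $u$ near $(x_1,\ldots,x_k)$. They therefore vanish throughout a neighborhood. So $S_k$ is a product of functions of one variable, and $\xi_1,\ldots,\xi_k$ are independent.

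By symmetry of Schur polynomials, $\mathbb P(\xi_1=m,\xi_a=n)\,x_1^{-m}x_a^{-n}$ is symmetric in $m$ and $n$. Together with independence, this shows that $\Phi_a$ and $\Phi_1$ have proportional Laurent coefficients. ∎

We quote the following result.

**Theorem 4.4 (Edrei [Ed]).** *Let $\sum_nc_nu^n$ be a nonzero Laurent series with a nonempty annulus of convergence. All minors of the matrix $[c_{i-j}]_{i,j\in\mathbb Z}$ are nonnegative if and only if the series is a positive multiple of a function (2.2), expanded in the annulus $\max_j\alpha_j^-<|u|<1/\max_j\alpha_j^+$.*

**Proof of Theorem 2.3.** Let $\Phi=\sum_nc_nu^n$ be a Laurent series and let $\kappa\in\mathbb{GT}_k$. The Cauchy–Binet formula gives

$$
s_\kappa(u)\prod_{a\le k}\Phi(u_a)=\sum_{\mu\in\mathbb{GT}_k}\det[c_{\mu_i-i-\kappa_j+j}]\,s_\mu(u). \tag{4.2}
$$

For $\Phi\in\mathcal E(x)$, the case $\kappa=0$, Theorem 4.4 and the branching rule show that (2.3) does define a Gibbs measure.

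*Part (2).* Take $\Phi=\Phi_1$ for the limit $\mathbb P$ of a regular sequence. By Proposition 4.3 and (3.4), the rows of $\mathbb P$ have the laws (2.3). Hence the determinants in (4.2) are nonnegative when $\kappa=0$. Multiplying by $s_\kappa$ and using the Littlewood–Richardson rule, we see that they are nonnegative for all $\kappa$. These determinants are all the minors of $[c_{i-j}]$. By Theorem 4.4 and Lemma 4.1, $\Phi\in\mathcal E(x)$ and $\mathbb P=\mathbb P_\Phi$. The convergence of (1.1) follows from Lemma 3.4.

*Part (1).* By (G2) and part (2), every extreme measure is some $\mathbb P_\Phi$. The function $\Phi$ is determined by the law of $\xi_1$.

Conversely, let $\Phi\in\mathcal E(x)$, and use (G1) to write $\mathbb P_\Phi=\int\mathbb P_\Psi\,\pi(d\Psi)$. Put

$$
f_n(\Psi)=\frac{c_n(\Psi)}{\sqrt{\Psi(x_1)\Psi(x_2)}}.
$$

Comparing the laws of $(\xi_1,\xi_2)$ gives $\int f_mf_n\,d\pi=f_m(\Phi)f_n(\Phi)$. Hence

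$$
\int\big(f_n(\Phi)f_m(\Psi)-f_m(\Phi)f_n(\Psi)\big)^2\,\pi(d\Psi)=0
$$

for all $m,n$. So $\Psi$ is almost surely proportional to $\Phi$, and $\mathbb P_\Phi$ is extreme.

*Part (3).* Necessity is contained in Lemma 4.1. Suppose conversely that $\Phi_1^{(N)}$ converges uniformly on each circle $|u|=x_i$. Then the law of $\xi_1$ converges. By Lemma 3.3, $\Phi_1^{(N)}$ converges on an open annulus containing all the weights.

Let $x_c>x_1$, and choose $u_-<x_c<u_+$ in this annulus. By Theorem 2.1(2),

$$
\Phi_c^{(N)}(u_-)\le\Phi_1^{(N)}(u_-)/\Phi_1^{(N)}(x_c),
$$

which is bounded. By (3.2),

$$
(\log\Phi_c^{(N)})'(u_+)\le(\log\Phi_1^{(N)})'(u_+)+\int_{x_1}^{x_c}\frac{dv}{(u_+-v)^2}.
$$

The function $\log\Phi_c^{(N)}$ is convex in $\log u$ and vanishes at $x_c$. So $\Phi_c^{(N)}(u_+)$ is bounded as well, and $\xi_c$ is tight. The case $x_c<x_1$ is symmetric, and if $x_c=x_1$ then $\xi_c$ has the law of $\xi_1$.

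By Lemma 3.4, every subsequence has a regular subsequence. By part (2), its limit is determined by $\lim\Phi_1^{(N)}$. Thus the whole sequence is regular. ∎

## 5. Asymptotics of the Schur polynomial: the convergent case

In this section we assume that $\Sigma(x)<\infty$ and prove Theorem 2.4. We first show that the parts of $\lambda$ outside a large window have little effect on (1.1). We then show that the parts inside a window rarely change from one row to the next.

**Lemma 5.1.** *Let $L>1$ and $x_1,\ldots,x_k\in[L^{-1},L]$. Let $I$ be a window such that $w_I$ includes every weight in $[(2L)^{-1},2L]$. Suppose that $x_1,\ldots,x_N$ include $w_I$, and that $\lambda\in\mathbb{GT}_N$ satisfies $\lambda[j]=\nu_j$ for $j\in I$. Then for $u\in[L^{-1},L]^k$,*

$$
\big|\log S_{\lambda,k}(u)-\log S^I_{\nu,k}(u)\big|\le4kL^3\sum_{j\in J\setminus I}\min(w_j,w_j^{-1}).
$$

*Proof.* Each weight among $x_1,\ldots,x_N$ that is outside the window is either smaller than $(2L)^{-1}$ or larger than $2L$. When $x_1,\ldots,x_N$ are put in decreasing order, the weights $w_I$ occupy the positions $N^++j$ with $j\in I$.

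Scale all the small weights down to zero, and then scale all the large weights up to infinity. By Lemma 3.5 and homogeneity, $S_{\lambda,k}(u)$ tends to $S^I_{\nu,k}(u)$. Indeed, the factors that depend only on the scaled weights cancel in the ratio.

Let $v$ be one of the moving weights. By (3.2),

$$
|\partial_v\log S_{\lambda,k}(u)|\le kL\max_{z\in[L^{-1},L]}\frac1{(z-v)^2}.
$$

For a small weight $x_b$, the integral of this bound over $0<v<x_b$ is at most $4kL^3x_b$. For a large weight, its integral over $v>x_b$ is at most $2kL/x_b$. Summing over $b$ completes the proof. ∎

**Lemma 5.2.** *For each $j\in J$ there is $C_j<\infty$ such that, for all large $k$ and all $\lambda\in\mathbb{GT}_{k+1}$,*

$$
\mathbb P_\lambda\big(\lambda^{(k)}[j]\ne\lambda[j]\big)\le C_j\min(x_{k+1},x_{k+1}^{-1}).
$$

*Proof.* Take $k$ so large that $x_1,\ldots,x_k$ include every $w_i$ with $i\in J$ and $|i|\le|j|$.

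Suppose that $x_{k+1}\le1$, and put $r=k^++j$. Then $\lambda[j]=\lambda_r$, and $\mu[j]=\mu_r$ for $\mu\in\mathbb{GT}_k$. The probability that $\lambda^{(k)}=\mu$ is proportional to $x_{k+1}^{-|\mu|}s_\mu(x_1,\ldots,x_k)$ for $\mu\prec\lambda$.

If $\mu_r\ne\lambda_r$, then $\mu+\mathbf e_r\prec\lambda$ as well. The $r$ largest of $x_1,\ldots,x_k$ are among the $w_i$ with $i\le j$. So Lemma 3.6 gives

$$
\mathbb P_\lambda(\lambda^{(k)}=\mu)\le x_{k+1}\Big(\sum_{i\in J,\,i\le j}w_i^{-1}\Big)\,\mathbb P_\lambda(\lambda^{(k)}=\mu+\mathbf e_r).
$$

The sum in parentheses is finite because $\Sigma(x)<\infty$. Summing over $\mu$ proves the claim in this case.

If $x_{k+1}>1$, invert all the weights and replace each signature $(\mu_1,\ldots,\mu_k)$ by $(-\mu_k,\ldots,-\mu_1)$. The same argument gives the bound $x_{k+1}^{-1}\sum_{i\in J,\,i\ge j}w_i$. ∎

**Proof of Theorem 2.4.** Suppose that $\lambda(N)[j]\to\nu_j$ for each $j$. Such a sequence exists for every nonincreasing $\nu$: take $\lambda(N)[j]=\nu_j$.

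The bound in Lemma 5.1 tends to zero as $I\uparrow J$. Hence $S_{\lambda(N),k}$ and $S^I_{\nu,k}$ converge to the same limit, locally uniformly on $(0,\infty)^k$. Their coefficients are nonnegative, so by Vitali's theorem they converge locally uniformly on $(\mathbb C^*)^k$. By Lemma 3.4, the sequence is regular and its limit $\mathbb P_\nu$ depends only on $\nu$.

Summing Lemma 5.2 over the rows gives, for any sequence $\lambda(N)$, all large $k$ and all $N\ge k$,

$$
\mathbb P_{\lambda(N)}\big(\lambda^{(k)}[j]\ne\lambda(N)[j]\big)\le C_j\sum_{i>k}\min(x_i,x_i^{-1}). \tag{5.1}
$$

By Lemma 5.2 and the Borel–Cantelli lemma, $\lambda^{(k)}[j]$ is almost surely eventually constant under any Gibbs measure. By (5.1), this constant is $\nu_j$ under $\mathbb P_\nu$. This proves (1).

Now let $\lambda(N)$ be regular, and choose $k$ so that the right side of (5.1) is less than $1/3$. The laws of $\lambda^{(k)}[j]$ converge, and each has an atom of mass greater than $2/3$ at $\lambda(N)[j]$. So $\lambda(N)[j]$ is eventually constant. This completes the proof of (3).

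By (G2) and (3), every extreme measure is some $\mathbb P_\nu$. By (1), different sequences $\nu$ give mutually singular measures, and almost every component in a decomposition (G1) of $\mathbb P_\nu$ has the same parameter $\nu$. Thus $\mathbb P_\nu$ is extreme, which proves (2). ∎

## 6. Weights with a limiting distribution: moments of the boundary row

In this section we prove Theorem 2.5. We read off the moments of $\lambda$ from $s_\lambda$ by applying differential operators, as in [OO, BG]. Until the last step, assume that the weights take finitely many values, each with a positive limiting frequency. In particular $\Sigma(x)=\infty$.

For a polynomial $h$, a signature $\lambda\in\mathbb{GT}_N$ and $\Phi\in\mathcal E(x)$, put

$$
M_\lambda(h)=\sum_{j=1}^N\Big[h\Big(\frac{\ell_j}N\Big)-h\Big(\frac{N-j}N\Big)\Big],\qquad
M_\Phi(h)=\frac1{2\pi\mathbf i}\oint h(T(z))\frac{\Phi'(z)}{\Phi(z)}\,dz.
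$$

Here $T(z)=\int\frac z{z-x}\,\mathbf m(dx)$, and the contour consists of small circles around the distinct weights.

**Lemma 6.1.** *If $\lambda(N)$ is regular with limit $\mathbb P_\Phi$, then $M_{\lambda(N)}(h)\to M_\Phi(h)$ for every polynomial $h$.*

*Proof.* Both sides vanish for constant $h$. Let $d\ge1$ and write $\ell^{\downarrow d}=\ell(\ell-1)\cdots(\ell-d+1)$. The operator $\sum_ax_a^d\partial_a^d$ multiplies $\Delta s_\lambda$ by $\sum_j\ell_j^{\downarrow d}$. By the Leibniz rule,

$$
\sum_j\big(\ell_j^{\downarrow d}-(N-j)^{\downarrow d}\big)
=\sum_{r=0}^{d-1}\binom dr r!\sum_{|A|=r+1}\;\sum_{a\in A}\frac{x_a^d\,\partial_a^{d-r}s_\lambda/s_\lambda}{\prod_{b\in A\setminus\{a\}}(x_a-x_b)}, \tag{6.1}
$$

where $A$ runs over subsets of $\{1,\ldots,N\}$. The omitted term $r=d$ is exactly $\sum_j(N-j)^{\downarrow d}$.

By symmetry of $s_\lambda$, the innermost sum has no pole where two variables coincide. Its value depends only on the multiset $(x_a)_{a\in A}$, for which there are finitely many possibilities. By Theorem 2.3(2) and the remark before Lemma 3.4, it converges to the divided difference

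$$
\frac1{2\pi\mathbf i}\oint\frac{z^d\,\Phi^{(d-r)}(z)}{\Phi(z)\prod_{a\in A}(z-x_a)}\,dz,
$$

where $\Phi^{(d-r)}$ denotes a derivative.

Divide (6.1) by $N^d$. There are $O(N^{r+1})$ sets $A$, so only $r=d-1$ contributes in the limit. On the contour,

$$
\frac{d!}{N^d}\sum_{|A|=d}\prod_{a\in A}\frac z{z-x_a}\longrightarrow T(z)^d.
$$

So the left side of (6.1), divided by $N^d$, tends to $M_\Phi(t^d)$. Finally, $N^{-d}(Nt)^{\downarrow d}$ equals $t^d$ plus terms of lower degree with coefficients $O(1/N)$. The lemma follows by induction on $d$. ∎

**Lemma 6.2.** *Let $\Phi\in\mathcal E(x)$ be given by (2.2). Define $R_j^\pm$ and $K_j^\pm$ by (2.4), and put $G^\pm=\gamma^\pm\int x^{\pm1}\mathbf m(dx)$. Then*

$$
\begin{aligned}
M_\Phi(h)={}&m\big(h(1)-h(0)\big)+G^+h'(1)-G^-h'(0)\\
&+\sum_j\big[h(1+R_j^+)-h(1-K_j^+)\big]+\sum_j\big[h(-R_j^-)-h(K_j^-)\big].
\end{aligned} \tag{6.2}
$$

*Moreover, $M_\Phi$ determines $\Phi$.*

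*Proof.* The functional $M_\Phi$ is additive over the factors of $\Phi$. We evaluate it by summing the residues outside the contour, using $T(0)=0$ and $T(\infty)=1$.

- A factor $u-z_0$ contributes $h(1)-h(T(z_0))$.
- The factor $e^{\gamma^+u}$ contributes $G^+h'(1)$.
- The factor $e^{\gamma^-/u}$ contributes $-G^-h'(0)$.

Now $T(1/\alpha_j^+)=1+R_j^+$, $T(-1/\beta_j^+)=1-K_j^+$, $T(\alpha_j^-)=-R_j^-$ and $T(-\beta_j^-)=K_j^-$. Adding the contributions gives (6.2).

Restrict $M_\Phi$ to polynomials divisible by $t^2(1-t)^2$. This determines a finite, compactly supported signed measure. Its atoms are the images under $T$ of the poles and zeros of $\Phi$ in $\mathbb C^*$. The function $T$ maps $(0,\min_i x_i)$, $(-\infty,0)$ and $(\max_i x_i,\infty)$ bijectively onto the disjoint intervals $(-\infty,0)$, $(0,1)$ and $(1,\infty)$. So $M_\Phi$ determines these zeros and poles with their multiplicities.

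If $M_\Phi=M_\Psi$, it follows that $\Phi/\Psi$ is a constant times $u^me^{\gamma^+u+\gamma^-/u}$, with $m$ an integer and $\gamma^\pm$ real. The first line of (6.2) then vanishes for all $h$. This forces $m=\gamma^+=\gamma^-=0$. ∎

**Lemma 6.3.** *If $M_{\lambda(N)}(t)$ and $M_{\lambda(N)}(t^2)$ are bounded, then each $\xi_a$ is tight.*

*Proof.* Write $\bar\xi_a=\mathbb E_\lambda\xi_a$. Then $\sum_a\bar\xi_a=|\lambda|=NM_\lambda(t)$. Applying $\sum_aD_a^2$ to $\Delta s_\lambda$ gives

$$
N^2M_\lambda(t^2)-N(N-1)M_\lambda(t)=\sum_a\mathbb E_\lambda\xi_a^2+\sum_{a<b}\frac{x_a+x_b}{x_a-x_b}(\bar\xi_a-\bar\xi_b). \tag{6.3}
$$

The function $\log s_\lambda$ is symmetric and convex in the variables $\log x_a$. So when $x_a\ne x_b$, the term indexed by $(a,b)$ is at least $|\bar\xi_a-\bar\xi_b|$. When $x_a=x_b$, that term is understood as a limit. It then equals $2\operatorname{Var}\xi_a-2\operatorname{Cov}(\xi_a,\xi_b)$, which is at least $2\operatorname{Var}\xi_a$.

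The left side of (6.3) is $O(N^2)$, and each pair of values of the weights occurs on the order of $N^2$ times. Hence the variances and the differences of the means are bounded. The average of the means is $M_\lambda(t)$, which is bounded too. ∎

**Proof of Theorem 2.5.** *Part (1).* By Lemma 6.1, regularity implies that $M_{\lambda(N)}(h)$ converges for all $h$.

Conversely, suppose that all these moments converge. By Lemmas 6.3 and 3.4, every subsequence has a regular subsequence. By Theorem 2.3 and Lemmas 6.1 and 6.2, all these subsequences have the same limit. So the sequence is regular.

Thus regularity is equivalent to a condition that does not involve the weights, and we may test it with $x_i\equiv1$. For those weights, the theorem of Vershik and Kerov says that the regular sequences are exactly the Vershik–Kerov sequences, and that the limit is given by (2.4) and (2.5).

Lemmas 6.1 and 6.2 for $x_i\equiv1$ now show that $\lim M_{\lambda(N)}$ is the right side of (6.2). Here $m=0$, the numbers $R_j^\pm,K_j^\pm$ are the limits from Section 2.4, and $G^\pm=V^\pm-\sum_j(R_j^\pm+K_j^\pm)$.

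For the given weights, (2.4) has a unique solution with $\alpha_j^+<1/\max_ix_i$ and $\alpha_j^-<\min_ix_i$, because $\mathbf m$ has atoms at both extremes. The function $\Phi$ defined by (2.4) and (2.5) has the same functional (6.2). By Lemma 6.2 it is the limit.

*Part (2).* Divide $[p,q]$ into cells of length at most $\varepsilon$, with interior endpoints that are not atoms of $\mathbf m$. The first and last cells have positive mass.

Let $\overline x_i$ be the right endpoint of the first cell of positive mass at or above the cell of $x_i$. Define $\underline x_i\le x_i$ symmetrically. Both rounded sequences satisfy the hypothesis of part (1), and their limiting distributions tend to $\mathbf m$ as $\varepsilon\to0$. Let $\overline\Phi$ and $\underline\Phi$ be the limits given by part (1).

As $\varepsilon\to0$, their parameters converge to those of $\Phi$. For large $j$, the parameters $\alpha_j^\pm$ and $\beta_j^\pm$ are bounded by constant multiples of $R_j^\pm$ and $K_j^\pm$. Since $\alpha_1^+<1/q$ and $\alpha_1^-<p$, the logarithmic derivatives of $\overline\Phi$ and $\underline\Phi$ converge to $\Phi'/\Phi$ on an open interval $U\supset[p,q]$.

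By (3.2), the function $\partial_u\log s_\lambda(u,x_2,\ldots,x_N)$ is nonincreasing in each $x_b$. Hence, for $u\in U$ and small $\varepsilon$,

$$
\frac{\overline\Phi'(u)}{\overline\Phi(u)}\le\liminf_N\,(\log S_{\lambda(N),1})'(u)\le\limsup_N\,(\log S_{\lambda(N),1})'(u)\le\frac{\underline\Phi'(u)}{\underline\Phi(u)}.
$$

Let $\varepsilon\to0$. By convexity in $\log u$, we obtain $S_{\lambda(N),1}\to\Phi/\Phi(x_1)$ on $U$. By Vitali's theorem the convergence is locally uniform on the annulus $|u|\in U$. Theorem 2.3(3) completes the proof. ∎

## 7. Square-hexagon lattices

In this section we prove Theorem 2.6. Let $\widetilde S_{\lambda,k}$ be the Schur generating function of $\lambda^{(k)}$ on the square-hexagon lattice with boundary row $\lambda\in\mathbb{GT}_N$. Pieri's rule and the branching rule give, as in [BL],

$$
\widetilde S_{\lambda,k}(u)=S_{\lambda,k}(u)\prod_{j=k+1}^N\prod_{a=1}^k\frac{1+y_ju_a}{1+y_jx_a}. \tag{7.1}
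$$

Facts (G1) and (G2) hold for this lattice too.

**Proof of Theorem 2.6.** *Part (1).* By (7.1), the law of $\lambda^{(1)}$ is the convolution of some law with that of a sum of independent Bernoulli variables. Their parameters are $y_jx_1/(1+y_jx_1)$ for $2\le j\le N$.

If $\Sigma(y)=\infty$, the variance of this sum tends to infinity, so its largest atom tends to zero. The largest atom of $\lambda^{(1)}$ then tends to zero uniformly in $\lambda$. Under a Gibbs measure, the law of $\lambda^{(1)}$ would be a mixture of such laws for every $N$. This is impossible.

*Part (2).* Let $\lambda+t_N$ be obtained by adding $t_N$ to every part of $\lambda$. By (7.1), $\widetilde S_{\lambda,k}$ is $S_{\lambda+t_N,k}$ times a factor that converges to $\prod_aY_k(u_a)/Y_k(x_a)$, locally uniformly on $(\mathbb C^*)^k$.

Suppose that $\lambda(N)+t_N$ is regular for the hexagonal lattice. Then $\lambda(N)$ is regular for the square-hexagon lattice by Lemma 3.4(1), and the two limits are related as stated.

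Conversely, suppose that $\lambda(N)$ is regular for the square-hexagon lattice. Since $Y_k(x_a)\ne0$, the characteristic functions of $(\xi_1,\ldots,\xi_k)$ under $\mathbb P_{\lambda(N)+t_N}$ converge near the origin to a continuous function. The increments are therefore tight. So a subsequence of $\lambda(N)+t_N$ is regular, and the limit of $\lambda(N)$ is the image of a hexagonal Gibbs measure.

By (G2), the map in the theorem sends extreme Gibbs measures to Gibbs measures, and its image contains every extreme Gibbs measure of the square-hexagon lattice. By (G1), it is defined on all Gibbs measures and is surjective. It is clearly affine. It is injective because $Y_k$ vanishes at no more than one point of each circle $|u|=x_a$. ∎

## 8. Appendix

The following examples illustrate Theorem 2.1 and the role of the series $\Sigma(x)$. In both of them we assume that $x_i\le1$ for all $i$, so that $J=\{1,2,\ldots\}$.

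**Example 8.1.** Let $\lambda(N)=(1,0,\ldots,0)$ and $\sigma_N=x_1+\cdots+x_N$. Then $s_\lambda=\sigma_N$, and direct computation gives

$$
\delta_{ab}=\frac{(x_a-x_b)^2}{\sigma_N^2},\qquad \operatorname{Cov}(\xi_a,\xi_b)=-\frac{x_ax_b}{\sigma_N^2},
$$

in agreement with Theorem 2.1. We also have

$$
S_{\lambda(N),k}=1+\frac1{\sigma_N}\sum_{a\le k}(u_a-x_a).
$$

If $\Sigma(x)=\infty$, the limit is $\mathbb P_\Phi$ with $\Phi=1$. If $\Sigma(x)<\infty$, the limit is $\mathbb P_\nu$ with $\nu=(1,0,0,\ldots)$, and for $k\ge2$ its generating function is not a product.

**Example 8.2.** Let $\lambda(N)=(-1,-2,\ldots,-N)$, a translate of the staircase boundary condition in [BL]. Then $s_\lambda=\prod_{i<j}(x_i+x_j)\prod_ix_i^{-N}$. Hence

$$
\delta_{ab}=\Big(\frac{x_a-x_b}{x_a+x_b}\Big)^2,\qquad
S_{\lambda(N),1}(u)=\frac{x_1}u\prod_{b=2}^N\frac{1+x_b/u}{1+x_b/x_1}.
$$

Every part $\lambda(N)[j]=-j$ is constant in $N$, and yet the sequence is regular only when $\Sigma(x)<\infty$. In that case its limit is $\mathbb P_\nu$ with $\nu_j=-j$.
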